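\documentclass[envcountsame,envcountsect,12pt]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\cV}{\mathrm{V}}
\newcommand{\LS}{\mathrm{L}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\LogCFL}{\mathrm{LogCFL}}
\newcommand{\LogDCFL}{\mathrm{LogDCFL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\at}[1]{\langle #1\rangle}
\newtheorem{Claim}{Claim}
\newenvironment{Proofofclaim}[1]
  {\par\smallskip\noindent\textit{Proof of Claim #1.} }
  {\hfill$\triangleleft$\par\smallskip}

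\begin{document}

\title{The Hardness of Path-Checking for LTL:\\
       Logarithmic Space Would Beat Savitch's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2002, Demri and Schnoebelen asked how hard it is to model-check a formula
of Linear Temporal Logic (LTL) on a single path. The problem is $\NC^1$-hard
and lies in $\NC$, and it is open whether logarithmic space suffices.
This paper reduces the evaluation of an arbitrary Boolean circuit of size $S$
and depth $D\ge\log S$ to a path-checking instance of length
$2^{O(\sqrt{D\log S})}$. Hence a logspace algorithm would put $\NL$, and all
of $\NC^2$, in space $O(\log^{3/2}n)$. Any space bound $\log^{2-\varepsilon}n$
would give a polynomial improvement of the simulation of depth by space.
We then iterate the reduction. It follows that path-checking has circuits of
depth $\log^{1+o(1)}n$ if and only if every problem in $\NC$ does, and that
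membership in uniform $\NC^1$ implies $\PTIME\ne\PSPACE$.
For monotone space we obtain the unconditional lower bound
$\Omega(\log^2n/\log\log n)$.
The reduction works for every fragment that has the until-operator and a
Boolean operator other than a disjunction or a constant. All other fragments
with until are in $\LogCFL$.
\end{abstract}

\section{Introduction}

Linear Temporal Logic (LTL), introduced into computer science by Pnueli
\cite{pnu77}, is the standard language for specifying the runs of a system.
Its model-checking problem is $\PSPACE$-complete \cite{sc85}. Bauland,
Mundhenk, Schneider, Schnoor, Schnoor and Vollmer \cite{bms11} asked which
combinations of temporal and Boolean operators make it tractable, and found
that few do. The until-operator alone already causes NP-hardness.

Their hardness proofs exploit the choice of a path in a Kripke structure.
In testing and in runtime verification there is no such choice: one run has
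been recorded, and the formula is evaluated on it. This \emph{path-checking}
problem is solvable in polynomial time by dynamic programming. Demri and
Schnoebelen \cite{ds02}, and then Markey and Schnoebelen \cite{ms03}, raised
the question of its exact complexity. It is $\NC^1$-hard because it contains
the evaluation of Boolean formulae. Kuhtz and Finkbeiner \cite{kf09,kf12}
placed it in $\AC^1(\LogDCFL)\subseteq\NC$ by decomposing it into monotone
planar circuits. Bundala and Ouaknine \cite{bo14} showed conversely that
upward-layered monotone planar circuits reduce to path-checking. They also
showed that adding exclusive or makes the problem $\PTIME$-complete, and that
it is in $\AC^1$ if all temporal operators are unary. These results leave open
whether LTL path-checking is in $\LS$, or even in $\NC^1$.

This paper shows that either answer ``yes'' would overturn classical bounds of
complexity theory. Our main result is a reduction from \emph{arbitrary}
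circuits, which need be neither planar nor monotone:
\begin{quote}
The value of a circuit of size $S$ and depth $D\ge\log S$ is the answer to a
path-checking instance of length $2^{O(\sqrt{D\log S})}$, and this instance
can be computed in space $O(\sqrt{D\log S})$.
\end{quote}
Unfolding the circuit into a Boolean formula gives length $2^{O(D)}$, so the
until-operator saves almost a square root in the exponent. A logspace
algorithm for path-checking would therefore improve Savitch's theorem
\cite{sav70} to $\NSPACE(s)\subseteq\DSPACE(s^{3/2})$. An algorithm with space
$\log^{2-\varepsilon}n$ would still improve Borodin's inclusion
$\NC^i\subseteq\DSPACE(\log^in)$ \cite{bor77} for all large $i$.
For circuit depth the reduction can be fed back into itself, and then the
consequences reach all of $\NC$ and all of $\PTIME$.

Table~\ref{tab:overview} lists these implications. They are not separations:
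proving outright that path-checking is outside $\LS$ would prove
$\LS\ne\PTIME$. We do obtain an unconditional lower bound for monotone space
(Theorem~\ref{thm:monotone}). We also give an ordinary logspace reduction from
reachability in layered graphs of width $2^{\sqrt{\log n}}$
(Theorem~\ref{thm:narrow}).

Following \cite{bms11}, we treat all sets of Boolean operators. Among the
fragments with until, the borderline is simple. Call such a fragment
\emph{good} if all its Boolean operators are disjunctions or constants, and
\emph{bad} otherwise. Our reduction works for every bad fragment, and every
good fragment is in $\LogCFL$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l@{\quad}|@{\quad}p{.52\textwidth}@{\quad}|@{\quad}l}
if a bad fragment is in & then & Theorem\\ \hline
$\LS$ & $\NL\subseteq\NC^2\subseteq\DSPACE(\log^{3/2}n)$ & \ref{thm:space}\,(1)\\
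space $O(\log^cn)$ & $\NC^i\subseteq\DSPACE(\log^{c(i+1)/2}n)$ & \ref{thm:space}\,(1)\\
space $o(\log^2n/\log\log n)$ & circuits of depth $D$ and size $D^{O(1)}$ can be
  evaluated in space $o(D)$ & \ref{thm:space}\,(2)\\
$\LogDCFL$, or $\SC$ & $\NC^2$ is in time $2^{O(\log^{3/2}n)}$ and
  polylogarithmic space simultaneously & \ref{thm:space}\,(3)\\
$\AC^1$ & unbounded fan-in and size $2^{O(d)}$ reduce depth $D$ to $O(d)$,
  where $d=\sqrt{D\log S}$ & \ref{thm:space}\,(4)\\ \hline
depth $\log^{1+o(1)}n$ & so is every problem in $\NC$ & \ref{thm:depth}\,(1)\\
$\NC^1$ & every circuit of size $S$ has an equivalent formula of depth
  $2^{O(\sqrt{\log S})}$ & \ref{thm:depth}\,(2)\\
uniform $\NC^1$ & $\PTIME\subseteq\DSPACE(2^{O(\sqrt{\log n})})$ and
  $\PTIME\ne\PSPACE$ & \ref{thm:depth}\,(3)
\end{tabular}
\medskip
\caption{What upper bounds for the path-checking problem would imply}
\label{tab:overview}
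\end{table}

The construction combines two abilities of LTL. A chain of until-operators can
evaluate a large Boolean formula that is laid out along the path. This is a
special case of the technique of \cite{bo14}. Moreover, a single occurrence of
a subformula can deliver its value to any number of leaves of that Boolean
formula. Sharing of this kind is what a Boolean formula lacks, and it allows
us to cut a circuit into blocks and pay for each block additively.
Balancing the depth of the blocks against their number is the idea by which
Williams \cite{wil25} reduces time-bounded computations to tree evaluation,
and so obtains square-root space from the algorithm of Cook and Mertz
\cite{cm24}. That algorithm keeps registers as long as the argument list of a
block. Our blocks have up to $S$ arguments, so it does not give a small-space
algorithm here. Iterating an assumed upper bound in order to strengthen it is
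in the spirit of Lipton and Williams \cite{lw13}.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:bad} contains the
reduction and its consequences, and Section~\ref{sec:good} the algorithm for
the good fragments. Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}
\label{sec:prelims}

Let $B$ be a finite set of Boolean operators and let
$T\subseteq\{\X,\F,\G,\U,\Si\}$. A \emph{temporal $B$-formula over $T$} is
built from variables with the operators in $B$ and $T$. Formulae are written
as strings, so repeated subformulae are repeated in the input.

A \emph{path} is a nonempty finite sequence $w=w_0\dots w_{m-1}$ of sets of
variables. A variable holds at position $i$ if it belongs to $w_i$, and
Boolean operators act position by position. With all positions ranging over
$\{0,\dots,m-1\}$, the temporal operators are defined as follows.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
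$w,i\vDash\X\alpha$ & iff & $i<m-1$ and $w,i+1\vDash\alpha$\\
$w,i\vDash\F\alpha$ & iff & $w,j\vDash\alpha$ for some $j\ge i$\\
$w,i\vDash\G\alpha$ & iff & $w,j\vDash\alpha$ for all $j\ge i$\\
$w,i\vDash\alpha\U\beta$ & iff & for some $j\ge i$, $w,j\vDash\beta$ and
   $w,k\vDash\alpha$ whenever $i\le k<j$\\
$w,i\vDash\alpha\Si\beta$ & iff & for some $j\le i$, $w,j\vDash\beta$ and
   $w,k\vDash\alpha$ whenever $j<k\le i$
\end{tabular}
\end{center}
We study the following problems.
\begin{center}
\begin{tabular}{l@{\quad}p{.75\textwidth}}
\textit{Problem:} & $\PC(T,B)$\\
\textit{Input:} & a temporal $B$-formula $\varphi$ over $T$, and a path $w$,
   given as a $0/1$-matrix indexed by variables and positions\\
\textit{Question:} & Does $w,0\vDash\varphi$ hold?
\end{tabular}
\end{center}
For formulae without $\X$, repeating the last letter of $w$ forever changes no
truth value. Our hardness results therefore also apply to the model-checking
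problem of \cite{bms11} on Kripke structures in which every state has exactly
one successor.

\begin{theorem}[\cite{kf12}]\label{thm:kf}
$\PC(\{\X,\F,\G,\U,\Si\},\{\wedge,\vee,\neg\})$ is in $\AC^1(\LogDCFL)$, and
hence in $\NC$.
\end{theorem}

As observed in \cite{bms11}, the constants $0$ and $1$ are always available,
since they can be replaced by variables that hold nowhere and everywhere.
Let $\cV$ be the set of Boolean functions that are constant or a disjunction
of some of their arguments. For ${\U}\in T$, the fragment $(T,B)$ is
\emph{good} if $B\subseteq\cV$ and \emph{bad} otherwise.

\begin{lemma}\label{lem:base}
If $f\notin\cV$, then $\neg x$ or $x\wedge y$ is obtained from $f$ by fixing
all other arguments to constants.
\end{lemma}
\begin{proof}
If $f$ is not monotone, then raising one argument of some tuple lowers the
value of $f$, and this gives $\neg x$. If $f$ is monotone but not in $\cV$,
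then some minimal satisfying tuple has at least two ones. Fixing all
arguments except two of these as in that tuple gives $x\wedge y$.\qed
\end{proof}

Unless stated otherwise, circuits have gates $\wedge,\vee$ of fan-in two and
$\neg$. The size of a circuit counts all gates, including inputs, and is at
least $2$. Logarithms are binary. Uniformity means logspace uniformity. The
classes $\NC^i$ are uniform when they occur in an inclusion between
complexity classes. $\SC$ is the class of problems decidable in polynomial
time and polylogarithmic space simultaneously. It contains $\LogDCFL$
\cite{coo79}.

A \emph{projection} is an instance $(\varphi,w)$ in which some entries of the
matrix $w$ are literals $x_i$ or $\neg x_i$ instead of bits. Every assignment
to the $x_i$ turns it into an ordinary instance, always of the same length.
The projection \emph{represents} the Boolean function that maps the assignment
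to the answer. It is \emph{monotone} if it contains no literal $\neg x_i$.

We use the standard way of composing space-bounded transducers, in which each
symbol of an intermediate result is recomputed on demand. The space needed is
the sum of the individual space bounds and of the logarithms of the
intermediate lengths, up to a constant factor.

\section{The bad fragments: hardness results}
\label{sec:bad}

All our reductions pass through the following objects.

\begin{definition}
A \emph{nested formula} is a finite rooted tree in which every node $g$
carries a Boolean formula $F_g$ built from binary $\wedge$ and $\vee$. Each
leaf of $F_g$ is labelled with a constant, with a literal $x_i$ or
$\neg x_i$, or with a child of $g$. Under an assignment to the $x_i$, the
value $\val(g)$ is the value of $F_g$ when each child $c$ is replaced by
$\val(c)$. The nested formula computes the value of its root. Its \emph{size}
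is the total number of leaves of all the $F_g$.
\end{definition}

A child may label many leaves of $F_g$, while its subtree is counted only
once. The next theorem says that LTL offers the same sharing.

\begin{theorem}\label{thm:nested}
Let $(T,B)$ be a bad fragment. A nested formula of size $s$ can be transformed
in logarithmic space into a projection $(\varphi,w)$ for $\PC(T,B)$ that
represents the same function. The formula $\varphi$ has $O(s)$ symbols and $w$
has $2s$ positions. If no leaf is labelled with a negative literal, then the
projection is monotone.
\end{theorem}

\begin{proof}
We first treat $T=\{\U\}$ and $B=\{\wedge\}$. List the nodes of the tree in
preorder, and the leaves of each $F_g$ from left to right. Assign the
positions $0,2,\dots,2s-2$ to the leaves in this order. The odd positions
$1,3,\dots,2s-1$ serve as spacers. Let $P_g$ be the set of positions of the
leaves of $F_g$, and let $r_g=\min P_g$. If $c$ is a child of $g$, then $r_c$
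is larger than every element of $P_g$.

For a set $Y$ of positions, $\overline Y$ denotes its complement, and $\at Y$
denotes a fresh variable that holds exactly at the positions in $Y$. Let $L$
be a set of even positions and let $b\colon L\to\{0,1\}$. A formula
\emph{stores} $b$ if it holds exactly at those $i\in L$ with $b(i)=1$. In
particular, it is false outside $L$.

Fix an assignment to the $x_i$. By induction from the bottom of the tree, we
construct formulae $\Psi_g$ that store the map $r_g\mapsto\val(g)$ with domain
$\{r_g\}$. For a child $c$ of $g$, let $P_{g,c}\subseteq P_g$ be the set of
leaves labelled with $c$. Let $Q_g$ be obtained from $P_g$ by removing the
leaves labelled with $0$ or with a false literal. Define
\[
  \Lambda_g \;=\; \at{Q_g}\;\wedge\bigwedge_{c\text{ child of }g}
  \Bigl(\bigl(\at{\overline\emptyset}\U\Psi_c\bigr)\U
        \at{\overline{P_{g,c}}}\Bigr),
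\]
with the conjunctions bracketed from the left.

\begin{Claim}\label{cl:load}
$\Lambda_g$ stores the map that sends each leaf in $P_g$ to its value.
\end{Claim}

\begin{Proofofclaim}{\ref{cl:load}}
The conjunct for $c$ holds at every position outside $P_{g,c}$. Let
$i\in P_{g,c}$. Then $i+1\notin P_{g,c}$, so the conjunct holds at $i$ iff
$\at{\overline\emptyset}\U\Psi_c$ does. Since $i<r_c$, this is the case iff
$\val(c)=1$. The first conjunct makes $\Lambda_g$ false outside $P_g$, and it
gives the leaves labelled with constants and literals their values.
\end{Proofofclaim}

Next we evaluate one Boolean gate, using the given formula only once. Let
$i<j$ be consecutive elements of $L$, and let $L'=L\setminus\{j\}$. Define
\begin{align*}
  \mathrm{Or}(\psi) &= \bigl(\at{[i,j-1]}\U\psi\bigr)\wedge\at{L'},\\
  \mathrm{And}(\psi) &= \Bigl(\bigl(\psi\U\at{\overline L}\bigr)\U
        \at{\overline{L\cup[i,j]}}\Bigr)\wedge\at{L'}.
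\end{align*}

\begin{Claim}\label{cl:merge}
Let $\psi$ store $b\colon L\to\{0,1\}$. Then $\mathrm{Or}(\psi)$ and
$\mathrm{And}(\psi)$ store the maps on $L'$ that send $i$ to $b(i)\vee b(j)$
and to $b(i)\wedge b(j)$, respectively, and agree with $b$ elsewhere.
\end{Claim}

\begin{Proofofclaim}{\ref{cl:merge}}
Both formulae are false outside $L'$. Let $k\in L'\setminus\{i\}$. Then
neither $k$ nor $k+1$ lies in $[i,j]$, because $k$, $i$ and $j$ are even.

The formula $\at{[i,j-1]}\U\psi$ holds at $k$ iff $\psi$ does. It holds at $i$
iff $\psi$ holds somewhere in $[i,j]$. Since $\psi$ is false strictly between
$i$ and $j$, this means $b(i)\vee b(j)$.

Let $\chi=\psi\U\at{\overline L}$. This formula holds outside $L$. It has the
value $b(\ell)$ at each $\ell\in L$, because $\ell+1\notin L$. The first
position from $k$ on that lies outside $L\cup[i,j]$ is $k+1$, and the first
such position from $i$ on is $j+1$. So $\mathrm{And}(\psi)$ has the value
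$b(k)$ at $k$, and it holds at $i$ iff $\chi$ holds throughout $[i,j]$. This
means $b(i)\wedge b(j)$.
\end{Proofofclaim}

Start with $\Lambda_g$ and $L=P_g$, and process the gates of $F_g$ in
postorder. We maintain that $L$ consists of the leftmost leaves of the maximal
subformulae evaluated so far, and that each of these leaves stores the value
of its subformula. When a gate is processed, its two arguments are therefore
stored at consecutive elements $i<j$ of $L$. We apply $\mathrm{Or}$ or
$\mathrm{And}$ accordingly, and Claim~\ref{cl:merge} restores the invariant.
The final formula is $\Psi_g$. Let $\varphi$ be the formula of the root. Since
the first leaf of the root has position $0$, we have $w,0\vDash\varphi$ iff
the root has value $1$.

Each $\Psi_c$ occurs once in the formula of its parent. Each node and each
gate contributes a constant number of further symbols, so $\varphi$ has $O(s)$
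symbols. The assignment enters only through the variables $\at{Q_g}$, whose
entry at a leaf labelled with a literal is that literal. Hence $(\varphi,w)$
is a projection, and it is monotone if all literals are positive.

The construction needs logarithmic space. For a given gate, $i$ and $j$ are
the leftmost leaves of its two arguments. The set $L$ consists of $P_g$
without the positions $j$ of the gates that precede it in postorder. Thus
every entry of $w$ can be found by counting in the input. To print $\Psi_g$,
we print the parts of $\mathrm{Or}$ and $\mathrm{And}$ to the left of $\psi$
in reverse postorder, then $\Lambda_g$, and then the parts to the right of
$\psi$ in postorder. So $\varphi$ is printed in one traversal of the tree.

Now let $B=\{\neg\}$, and let $O$ be the set of odd positions. The formula
\[
  \neg\bigl((\neg\alpha)\U((\neg\beta)\U\at O)\bigr)
\]
agrees with $\alpha\wedge\beta$ at even positions and is false at odd
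positions. Every conjunction in $\varphi$ is false at all odd positions, so we
can replace each by this formula. No subformula is duplicated. Finally, for an
arbitrary bad fragment, Lemma~\ref{lem:base} expresses $\wedge$ or $\neg$ by a
single operator of $B$, again without duplication.\qed
\end{proof}

A first application stays within polynomial length. In the following problem,
Savitch's algorithm uses space $\Theta(\log^{3/2}n)$, and we know of no
algorithm with a smaller exponent. A directed graph is \emph{layered} if its
vertices are given in layers $V_0,\dots,V_\ell$ and every edge leads from one
layer to the next.

\begin{theorem}\label{thm:narrow}
Consider reachability from a vertex of $V_0$ to a vertex of $V_\ell$ in
layered graphs with at most $2^{\sqrt{\log n}}$ vertices per layer, where $n$
is the input length. This problem is logspace reducible to $\PC(T,B)$ for
every bad fragment $(T,B)$.
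\end{theorem}

\begin{proof}
Let $r=\lceil\sqrt{\log n}\rceil$. By adding isolated vertices and identity
layers, we may assume that every layer has $2^r$ vertices and that
$\ell=2^{r^2}$. For a multiple $a$ of $2^j$, let $R_j(a,u,v)$ say that vertex
$u$ of layer $a$ reaches vertex $v$ of layer $a+2^j$. Then
\[
  R_j(a,u,v)=\bigvee_z\bigl(R_{j-1}(a,u,z)\wedge R_{j-1}(a+2^{j-1},z,v)\bigr).
\]
Unfolding this equation $r$ times gives a formula for $R_j(a,u,v)$ with
$2^{r(r+1)}$ leaves. These leaves mention at most $2^r\cdot2^{2r}$ different
statements $R_{j-r}(\cdot)$. Make these statements the children of
$R_j(a,u,v)$, except that the statements $R_0(\cdot)$ are constants read off
the graph. Starting from $j=r^2$, we obtain a nested formula with $r$ levels
and at most $2^{3r}$ children per node. Its size is $2^{O(r^2)}=n^{O(1)}$. A
node and a leaf can be addressed with $O(r^2)=O(\log n)$ bits, so the nested
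formula can be printed in logarithmic space. Now apply
Theorem~\ref{thm:nested}.\qed
\end{proof}

We turn to arbitrary circuits. A map $M\colon\{0,1\}^S\to\{0,1\}^S$, where
$S\ge2$, is \emph{given in depth $d$} if each of its output bits is given by a
formula of depth at most $d$. These formulae are built with binary $\wedge$
and $\vee$ from constants and literals over $y_1,\dots,y_S$. We write $M^h$
for the $h$-fold iterate of $M$. Substitution gives $M^h$ in depth $hd$. With
path-checking, the cost of iteration is added to $d$ instead.

\begin{lemma}\label{lem:iterate}
Let $(T,B)$ be a bad fragment. From a map $M$ given in depth $d$, a number
$h\ge1$ and an index $k$, one can compute in space $O(d+h\log S)$ a projection
for $\PC(T,B)$ of length $2^{O(d+h\log S)}$ that represents the $k$-th bit of
$M^h(x)$. If the formulae for $M$ contain no negative literals, then the
projection is monotone.
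\end{lemma}

\begin{proof}
We build a nested formula. Its nodes are sequences
$(\ell_h,\ell_{h-1},\dots,\ell_j)$ of literals over $y_1,\dots,y_S$, where
$1\le j\le h$ and $\ell_h=y_k$. Such a node will have the value of $\ell_j$
on $M^j(x)$.

The formula of the node is the formula of $M$ for the variable of $\ell_j$. If
$\ell_j$ is negative, we negate that formula and push the negation to the
leaves. If $j>1$, a leaf with literal $\ell$ refers to the child
$(\ell_h,\dots,\ell_j,\ell)$. If $j=1$, it is labelled with the corresponding
literal over $x$. Only the children that are referred to are included.
Induction on $j$ shows that every node has the intended value.

There are at most $(2S)^h$ nodes, each with at most $2^d$ leaves. A node and a
leaf can be addressed with $O(d+h\log S)$ bits, so the nested formula can be
printed in this much space. If $M$ has no negative literals, none appear in
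the nested formula. Now apply Theorem~\ref{thm:nested}.\qed
\end{proof}

For a circuit $C$ of size $S$, let $M_C$ be the map on $\{0,1\}^S$ that
updates all gates simultaneously. An input gate keeps its bit, and every other
gate applies its operation to the current bits of its predecessors. This map
has depth at most $1$. Start with the input $x$ on the input gates and with
$0$ elsewhere. After $t$ steps, every gate of depth at most $t$ has its
correct value. So if $C$ has depth at most $D$, its output is a bit of $M_C^t$
for every $t\ge D$.

\begin{theorem}\label{thm:main}
Let $(T,B)$ be a bad fragment. From a circuit $C$ of size $S$ and a bound
$D\ge\log S$ on its depth, one can compute in space $O(\sqrt{D\log S})$ a
projection for $\PC(T,B)$ of length $2^{O(\sqrt{D\log S})}$ that represents
the function of $C$. If $C$ is monotone, then so is the projection.
\end{theorem}

\begin{proof}
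Let $d=\lceil\sqrt{D\log S}\rceil$ and $h=\lceil D/d\rceil$. Since
$D\ge\log S$, we have $d\ge\log S$, and hence $h\log S\le d+\log S\le2d$.
Substitution gives $M_C^d$ in depth $d$. These formulae can be printed in
space $O(d)$, since a leaf is addressed by $d$ choices of a predecessor. Apply
Lemma~\ref{lem:iterate} to $M_C^d$, the number $h$ and the output gate. As
$dh\ge D$, substituting $0$ for the variables of the non-input gates yields
the function of $C$.\qed
\end{proof}

The following theorem draws the consequences for space and for unbounded
fan-in. Part (1) improves on Savitch's theorem whenever $c<4/3$. For every
$c<2$, it improves on $\NC^i\subseteq\DSPACE(\log^in)$ as soon as
$i>c/(2-c)$. Part (3) is a speed-up of the kind that Allender et al.\
\cite{acl14} conjecture to be impossible already for $\LogCFL$.

\begin{theorem}\label{thm:space}
Let $(T,B)$ be a bad fragment.
\begin{enumerate}
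\item If $\PC(T,B)\in\DSPACE(\log^cn)$ with $c\ge1$, then
  $\NC^i\subseteq\DSPACE(\log^{c(i+1)/2}n)$ for all $i\ge1$. Moreover,
  $\NSPACE(s)\subseteq\DSPACE(s^{3c/2})$ for all space-constructible
  $s(n)\ge\log n$.
\item If $\PC(T,B)$ is decidable in space $o(\log^2n/\log\log n)$, then for
  every fixed $k$, circuits of depth at most $D$ and size at most $D^k$ can be
  evaluated in space $o(D)$.
\item If $\PC(T,B)\in\SC$, then every problem in $\NC^2$ is decidable in time
  $2^{O(\log^{3/2}n)}$ and polylogarithmic space simultaneously.
\item If $\PC(T,B)\in\AC^1$, then every circuit of size $S$ and depth
  $D\ge\log S$ is equivalent to an unbounded fan-in circuit of depth
  $O(\sqrt{D\log S})$ and size $2^{O(\sqrt{D\log S})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=\sqrt{D\log S}$. In (1)--(3) we run the assumed algorithm on the
instance of length $2^{O(d)}$ from Theorem~\ref{thm:main}. Each bit of this
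instance is recomputed on demand in space $O(d)$, and thus in time $2^{O(d)}$.

(1) The total space is $O(d^c)$. For a uniform $\NC^i$ family we have
$d=O(\log^{(i+1)/2}n)$. Since $\NL\subseteq\NC^2$ \cite{bor77}, reachability
is then decidable in space $O(\log^{3c/2}n)$. Apply this to configuration
graphs with $2^{O(s)}$ vertices.

(2) Here $d=O(\sqrt{D\log D})$. The function $\log^2n/\log\log n$ is
eventually increasing, and its value at $2^{O(\sqrt{D\log D})}$ is $O(D)$. The
total space is therefore $o(D)+O(d)=o(D)$.

(3) The total time is $2^{O(d)}$ and the total space is $d^{O(1)}$, where
$d=O(\log^{3/2}n)$.

(4) Substitute the projection into the $\AC^1$ circuit for its length.\qed
\end{proof}

For circuit depth we can do much more. A shallow circuit for path-checking
turns the projection of Lemma~\ref{lem:iterate} back into shallow formulae, to
which the lemma applies again. We say that a problem has \emph{almost
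logarithmic depth} if, for every $\varepsilon>0$, it has circuits of depth
$O(\log^{1+\varepsilon}n)$. No bound on their size is imposed.

\begin{theorem}\label{thm:depth}
Let $(T,B)$ be a bad fragment.
\begin{enumerate}
\item If $\PC(T,B)$ has almost logarithmic depth, then so has every problem in
  $\NC$. For $B\subseteq\{\wedge,\vee,\neg\}$ the converse holds as well.
\item If $\PC(T,B)$ is in non-uniform $\NC^1$, then every circuit of size $S$
  and depth at most $D\ge2$ is equivalent to a formula of depth
  $2^{O(\sqrt{\log D})}\log S$. In particular, depth $2^{O(\sqrt{\log S})}$
  always suffices.
\item If $\PC(T,B)$ is in uniform $\NC^1$, then
  $\PTIME\subseteq\DSPACE(2^{O(\sqrt{\log n})})$, and hence
  $\PTIME\ne\PSPACE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta(n)$ be the least number such that, for each length up to $n$, some
circuit of depth at most $\Delta(n)$ decides $\PC(T,B)$ on the instances of
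that length. Let $\lambda=\lceil\log S\rceil$.

\begin{Claim}\label{cl:boost}
There is a constant $a$ with the following property. If $M$ can be given in
depth $d$, then $M^h$ can be given in depth $\Delta(2^{a(d+h\lambda)})$.
\end{Claim}

\begin{Proofofclaim}{\ref{cl:boost}}
For each output bit, substitute the projection from Lemma~\ref{lem:iterate}
into a circuit for $\PC(T,B)$. Unfold the result into a formula and push the
negations to the leaves. This does not increase the depth.
\end{Proofofclaim}

(1) Fix $i$ and $\varepsilon>0$, and consider circuits $C$ of size $S$ and
depth $O(\lambda^i)$. Let $\eta=\varepsilon/2$ and
$J=\lceil(i+1)/\eta\rceil$. Choose $\delta>0$ with
$(1+\eta)(1+\delta)^J\le1+\varepsilon$, and let $h=\lceil\lambda^\eta\rceil$.

Put $M_0=M_C$ and $M_{j+1}=M_j^h$. We claim that, for $j\le J$, the map $M_j$
can be given in depth $O(\lambda^{(1+\eta)(1+\delta)^j})$. This is clear for
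$j=0$. The inductive step is Claim~\ref{cl:boost}, because
$h\lambda=O(\lambda^{1+\eta})$ and $\Delta(n)=O(\log^{1+\delta}n)$. As $J$ is
a constant, $M_J$ has depth $O(\lambda^{1+\varepsilon})$. It iterates $M_C$ at
least $h^J\ge\lambda^{i+1}$ times, which exceeds the depth of $C$ for large
$S$. So one of its bits gives the output of $C$.

The converse follows from Theorem~\ref{thm:kf}.

(2) Let $\Delta(n)\le c\log n$ for $n\ge2$, and choose an integer
$K\ge\max\{2,2ac\}$. Put $M_0=M_C$ and $M_{j+1}=M_j^{K^j}$. Then $M_j$ can be
given in depth $d_j=K^j\lambda$. Indeed, Claim~\ref{cl:boost} gives $M_{j+1}$
in depth $ca(K^j\lambda+K^j\lambda)\le d_{j+1}$.

The map $M_j$ iterates $M_C$ exactly $K^{j(j-1)/2}$ times. For
$J=\lceil\sqrt{2\log D}\rceil+1$ this number is at least $D$, and
$d_J=2^{O(\sqrt{\log D})}\log S$. The last statement follows from $D\le S$.

(3) Under the uniformity assumption, the step from the formulae for $M_j$ to
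those for $M_{j+1}$ is a transduction that works in space $O(d_{j+1})$. It
consists of Lemma~\ref{lem:iterate}, the generation of an $\NC^1$ circuit for
a length $2^{O(d_{j+1})}$, and the unfolding of that circuit. The same
transducer is used for every $j$, with $j$ as a parameter. Composing the $J$
steps and evaluating the final formula therefore takes space
$O(d_1+\dots+d_J)=O(d_J)$.

Every problem in $\PTIME$ has uniform circuits of polynomial size, and for
these $d_J=2^{O(\sqrt{\log n})}$. In particular
$\PTIME\subseteq\DSPACE(n)$. By the space hierarchy theorem, this class is
properly contained in $\PSPACE$.\qed
\end{proof}

Theorem~\ref{thm:main} preserves monotonicity, so it also transfers known
lower bounds. The standard model of monotone space is the \emph{monotone
switching network}. This is an undirected graph with two distinguished
vertices, whose edges are labelled with input bits. It accepts if the edges
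whose bits are $1$ connect the two vertices. Its space is the logarithm of its
number of vertices. If $\varphi$ uses only $\U$ and $\wedge$, then its truth
value on paths with $m$ positions is a monotone function of the matrix $w$.

\begin{theorem}\label{thm:monotone}
There are a temporal $\{\wedge\}$-formula $\varphi$ over $\{\U\}$ and a number
$m$, for infinitely many instance lengths $n$, such that every monotone
switching network that evaluates $\varphi$ on all paths with $m$ positions
needs space $\Omega(\log^2n/\log\log n)$.
\end{theorem}

\begin{proof}
Consider the generation problem on $p$ points, with $h=\lfloor
p^\varepsilon\rfloor$ as in Theorem~\ref{thm:cp} in the Appendix. One round of
generation is computed by a monotone circuit of size $p^{O(1)}$ and depth
$O(\log p)$. Performing $O(h)$ rounds gives a monotone circuit of size
$p^{O(1)}$ and depth $O(h\log p)$. It accepts all pyramid instances of height
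$h$ and rejects all negative instances.

By Theorem~\ref{thm:main}, its function is represented by a monotone
projection $(\varphi,w)$ of length $n\le2^{O(\sqrt h\log p)}$. Let $m$ be the
number of positions of $w$. Take a network for $\varphi$ and $m$, and
substitute the projection. Delete the edges labelled $0$ and contract those
labelled $1$. Theorem~\ref{thm:cp} applies to the resulting network, so the
space is $\Omega(h\log p)$. In particular, $n$ tends to infinity with $p$.
Since $\log h=\Theta(\log p)$, the bound on $n$ gives
$\log^2n/\log\log n=O(h\log p)$.\qed
\end{proof}

Without the until-operator we cannot evaluate deep Boolean formulae along the
path. Disjunctive normal forms are still available, and they give a weaker
consequence.

\begin{theorem}\label{thm:eventually}
If $\PC(\{\F\},\{\wedge,\vee\})\in\LS$, then
$\NL\subseteq\DSPACE(\log^2n/\log\log n)$.
\end{theorem}

\begin{proof}
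Consider a nested formula without literals in which every $F_g$ is in
disjunctive normal form. Give each term one position, listing the nodes in
preorder. Let $Q_g$ be the set of terms of $F_g$ that do not contain the
constant $0$, and let $P_{g,c}$ be the set of those terms of $F_g$ that
contain the child $c$. Define
\[
  \Psi_g=\F\Bigl(\at{Q_g}\wedge\bigwedge_{c\text{ child of }g}
     \bigl(\Psi_c\vee\at{\overline{P_{g,c}}}\bigr)\Bigr).
\]
By induction, $\Psi_g$ has the value $\val(g)$ at every position up to and
including the first term of $g$. This is a logspace reduction to
$\PC(\{\F\},\{\wedge,\vee\})$.

Now take a graph with $n\ge3$ vertices, with a loop added at each vertex. Let
$t=\lceil\sqrt{\log n}\rceil$ and $h=\lceil\log n/\log t\rceil$. Let
$R_j(u,v)$ say that there is a walk of length $t^j$ from $u$ to $v$. This is a
disjunction of $n^{t-1}$ terms over at most $n^2$ statements
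$R_{j-1}(\cdot)$. Hence $R_h(u,v)$, which expresses reachability, is computed
by a nested formula of the above kind. Its size is $2^{O((t+h)\log n)}$, and
it can be printed in space $O((t+h)\log n)=O(\log^2n/\log\log n)$.\qed
\end{proof}

\section{The good fragments: a parallel upper bound}
\label{sec:good}

In the proof of Theorem~\ref{thm:nested}, the value of a child is spread over
a long interval, and conjunction then cuts this interval into many pieces that
are used independently. With disjunction as the only Boolean operator, an
interval on which a subformula holds is never split. This restores a tree
structure.

\begin{theorem}\label{thm:good}
Let $B\subseteq\cV$ be finite. Then $\PC(\{\X,\F,\G,\U,\Si\},B)$ is in
$\LogCFL$.
\end{theorem}

\begin{proof}
We may assume that binary $\vee$ is the only Boolean operator. Let
$(\varphi,w)$ be an instance with positions $0,\dots,m-1$. By a subformula we
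mean an occurrence in $\varphi$. A \emph{run} of a subformula is a maximal
nonempty interval of positions at which it holds.

\begin{Claim}\label{cl:runs}
Let $\psi$ be $\alpha\vee\beta$, $\alpha\U\beta$ or $\alpha\Si\beta$. Every
run of $\alpha$ or of $\beta$ meets at most one run of $\psi$. Every run $J$
of $\psi$ is covered by runs of $\alpha$ and $\beta$. Moreover, $\beta$ holds
at $\max J$ if $\psi=\alpha\U\beta$, and at $\min J$ if
$\psi=\alpha\Si\beta$.
\end{Claim}

\begin{Proofofclaim}{\ref{cl:runs}}
The case of $\vee$ is clear, and $\Si$ is symmetric to $\U$. So let
$\psi=\alpha\U\beta$. Since $\beta$ implies $\psi$, a run of $\beta$ lies
inside a run of $\psi$. If a run of $\alpha$ contains $i<i'$ and $\psi$ holds
at $i'$, then $\psi$ holds throughout $[i,i']$. This proves the first
statement. The second holds because $\psi$ implies $\alpha\vee\beta$. Finally,
if $\beta$ failed at $\max J$, then $\psi$ would also hold at $\max J+1$.
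\end{Proofofclaim}

We describe an alternating logspace machine. It verifies \emph{goals}
$(\psi,J)$, each of which asserts that $\psi$ holds throughout the nonempty
interval $J$. It begins by guessing a goal $(\varphi,J)$ with $0\in J$. A goal
is handled according to the form of $\psi$.
\begin{description}
\item[\rm A variable.] Check all positions of $J$.
\item[$\X\alpha$.] Guess an interval $J'$ that contains $i+1$ for all
  $i\in J$, and verify $(\alpha,J')$.
\item[$\F\alpha$.] Guess $J'$ with $\max J'\ge\max J$, and verify
  $(\alpha,J')$.
\item[$\G\alpha$.] Guess $J'\supseteq[\min J,m-1]$, and verify $(\alpha,J')$.
\item[$\alpha\vee\beta$, $\alpha\U\beta$, $\alpha\Si\beta$.] Guess, one after
  the other, at most $2m$ goals for $\alpha$ or $\beta$, ordered by their left
  endpoints. Branch universally to verify each of them. Check that their
  intervals cover $J$. For $\U$, also check that an interval for $\beta$
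  contains $\max J$. For $\Si$, check the same for $\min J$.
\end{description}
In the last case the machine only has to remember how far $J$ has been
covered, so logarithmic space suffices.

Every verified goal is true, by induction on $\psi$. For $\alpha\U\beta$ and
$i\in J$, let $j$ be the first position from $i$ on at which $\beta$ holds.
Then $j\le\max J$, and the covering shows that $\alpha$ holds on $[i,j-1]$.
The case of $\Si$ is symmetric, and the others are immediate.

Conversely, suppose that $w,0\vDash\varphi$. Let the machine guess only runs.
For a binary operator it guesses each run of $\alpha$ or $\beta$ that meets
$J$ exactly once. By Claim~\ref{cl:runs}, all checks succeed, and no run of
$\alpha$ or $\beta$ is used for two different runs of $\psi$. The same is true
for the unary operators. The formulae $\F\alpha$ and $\G\alpha$ have at most
one run, and distinct runs of $\X\alpha$ lead to distinct runs of $\alpha$.

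By induction from the root of $\varphi$, each pair of a subformula and one of
its runs occurs at most once as a goal. So there are at most $|\varphi|\cdot m$
goals, each handled in polynomially many steps. The accepting computation tree
has polynomial size, and Theorem~\ref{thm:ruzzo} in the Appendix completes the
proof.\qed
\end{proof}

Since $\LogCFL\subseteq\AC^1$, we obtain the following classification.

\begin{corollary}
Let ${\U}\in T$, and let $B$ be a finite set of Boolean operators. If
$B\subseteq\cV$, then $\PC(T,B)\in\AC^1$. Otherwise, $\PC(T,B)\in\AC^1$
implies the depth reduction of Theorem~\ref{thm:space}\,(4) for all circuits.
\end{corollary}

\section{Conclusion, and what remains open: the ugly fragments}
\label{sec:concl}

Although LTL path-checking decomposes into monotone planar circuits, it can
simulate arbitrary circuits far more compactly than Boolean formulae are known
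to. A logspace algorithm would improve Savitch's theorem by a polynomial
factor. For almost logarithmic depth, the problem is exactly as hard as the
whole of $\NC$. Either answer to the question whether it lies in uniform
$\NC^1$ would settle a major problem: a negative answer gives
$\NC^1\ne\PTIME$, and a positive one gives $\PTIME\ne\PSPACE$.

We have not shown the problem to be complete for a standard class. Our
reduction from $\NL$ has length $2^{O(\log^{3/2}n)}$, and we do not know
whether it can be made polynomial. Nor do we know whether the argument for
space can be iterated as the argument for depth is. This would require
simulating branching programs, rather than Boolean formulae, along the path.

The fragments with only unary temporal operators remain ugly. With the
standard Boolean operators they lie in $\AC^1$ \cite{bo14}, and our main
reduction does not apply to them. Yet by Theorem~\ref{thm:eventually}, a
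logspace algorithm even for $\F$, $\wedge$ and $\vee$ would improve on
Savitch's bound. Determining their space complexity is a natural next step.

\appendix
\section{Known Facts from Complexity Theory}

The following characterisation is used for Theorem~\ref{thm:good}.

\begin{theorem}[\cite{ruz80}]\label{thm:ruzzo}
A language is in $\LogCFL$ if and only if it is accepted by an alternating
logspace machine that has an accepting computation tree of polynomial size on
every accepted input.
\end{theorem}

The remaining fact is used only for Theorem~\ref{thm:monotone}. An instance of
the \emph{generation problem} on $p$ points has one input bit for each triple
$(u,v,z)$ of points. A fixed source point is generated. A point $z$ is
generated if there are generated points $u$ and $v$ such that the bit of
$(u,v,z)$ is $1$. The instance is positive if a fixed target point is
generated, and negative otherwise.

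In a \emph{pyramid instance} of height $h$, distinct points are arranged in
rows of lengths $h,h-1,\dots,1$. The points of the first row are generated
from the source. Each later point is generated from the two adjacent points of
the previous row, and the apex generates the target. Thus the target is
generated within $O(h)$ rounds.

\begin{theorem}[\cite{cp14}]\label{thm:cp}
There is an $\varepsilon>0$ such that the following holds for
$h=\lfloor p^\varepsilon\rfloor$. Every monotone switching network that
accepts all pyramid instances of height $h$ on $p$ points and rejects all
negative instances has $p^{\Omega(h)}$ vertices.
\end{theorem}

\end{document}
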